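\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\sg}{\bar{\mathfrak{g}}}
\newcommand{\sh}{\bar{\mathfrak{h}}}
\newcommand{\sn}{\bar{\mathfrak{n}}}
\newcommand{\sbb}{\bar{\mathfrak{b}}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sroots}{\bar{\Delta}}
\newcommand{\sPi}{\bar{\Pi}}
\newcommand{\srho}{\bar{\rho}}
\newcommand{\che}{^{\vee}}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\BGG}{\mathcal{O}}
\newcommand{\Cl}{\mathcal{C}l}
\newcommand{\Center}{\mathcal{Z}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\bra}{\langle}
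\newcommand{\ket}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\height}{ht}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[subsection]
\newtheorem{MainTh}{Main Theorem}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\title[Irreducibility of quantized reductions]{A short proof of the irreducibility of quantized Drinfeld--Sokolov reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Arakawa's theorem that the quantized Drinfeld--Sokolov reduction of a simple module with non-degenerate highest weight is a simple module over the $\W$-algebra. After a triangular change of generators, the BRST complexes of induced and coinduced modules become tensor products, and the K\"unneth formula computes their cohomology. Vanishing and irreducibility for the ``$-$'' reduction then follow formally. The ``$+$'' reduction is treated by localization.
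\end{abstract}

\maketitle

\section{Introduction}

The representations of a $\W$-algebra are most easily reached from those of an affine Lie algebra, by quantized Drinfeld--Sokolov reduction. Frenkel, Kac and Wakimoto \cite{FKW} conjectured that this construction takes non-degenerate admissible modules to simple modules. Arakawa \cite{A1} proved a more general statement, and with it a character formula. The purpose of this paper is to give a simpler proof of his two main theorems.

\smallskip

Let $\sg$ be a complex simple Lie algebra, $\g$ its affinization, and $\W_\kappa(\sg)$ the principal $\W$-algebra at level $\kappa-h\che$. There are two reduction functors, $H^\bullet_+$ and $H^\bullet_-$, from $\g$-modules of this level to $\W_\kappa(\sg)$-modules \cite{FF,FKW}. Write $L(\Lam)$ for the simple $\g$-module with highest weight $\Lam$, and $\bar\Lam$ for the finite part of $\Lam$. Write $\gamma_{\bar\Lam}$ for the central character of $\sg$ attached to $\bar\Lam$, and $\LL(\gamma_{\bar\Lam})$ for the corresponding simple $\W_\kappa(\sg)$-module. In both theorems $\kappa=\bra\Lam+\rho,K\ket\neq0$.

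\begin{MainTh}[Theorem \ref{Th:minus}]\label{Main1}
If $\bra\Lam,\alpha\che\ket\notin\Z$ for every root $\alpha$ of $\sg$, then $H^i_-(L(\Lam))=0$ for $i\ne0$, and $H^0_-(L(\Lam))\cong\LL(\gamma_{\bar\Lam})$.
\end{MainTh}

\begin{MainTh}[Theorem \ref{Th:plus}]\label{Main2}
Assume that $\bra\Lam,\beta\che\ket\notin\Z$ whenever $\beta=-\alpha+n\delta$, with $\alpha$ a positive root of $\sg$ and $1\le n\le\height\alpha$. Then $H^i_+(L(\Lam))=0$ for $i\neq0$, and $H^0_+(L(\Lam))\cong\LL(\gamma_{\overline{t_{-\srho\che}\circ\Lam}})$.
\end{MainTh}

The proof in \cite{A1} starts from the vanishing and non-vanishing theorems of \cite{A2}. It then identifies the reductions of Verma modules and of their duals, using spectral sequences, characters, and the contragredient duality for $\W$-algebras. The non-degeneracy assumption was removed in \cite{A3}, and \cite{A4} extends the result to good even gradings. A different proof, due to Raskin and Dhillon--Raskin \cite{R,DR}, rests on an affine Skryabin theorem for DG categories with a loop group action.

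We keep the outline of \cite{A1}: a simple module is the image of a standard module in a costandard one, and an exact functor preserves images. From \cite{A4} we take the idea of retaining only the energy grading, so that the lowest energy space is handled by the finite-dimensional Whittaker functor. The simplification is in the two inputs to this outline.

\begin{enumerate}
\item The BRST vertex algebra has a system of generators on which the differential is \emph{linear}: the $\W$-fields, together with pairs $u,du$. One filtration shows that their modes satisfy a Poincar\'e--Birkhoff--Witt theorem on both sides (Proposition \ref{Pro:PBW}). This computes the reductions of the modules induced and coinduced from an \emph{arbitrary} $\sg$-module, by the same argument (Theorem \ref{Th:ind}).
\item Exactness follows from this by an induction on the energy, a few lines long (Theorem \ref{Th:vanishing}).
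\end{enumerate}

No spectral sequence, block decomposition, character formula or duality for $\W$-modules occurs in the argument, and no result on the reduction of a non-vacuum module is quoted. Besides standard facts on finite-dimensional and affine Lie algebras and on vertex algebras, we use the textbook description of the generators of $\W_\kappa(\sg)$ (Theorem \ref{Th:gen}). A theorem of Kostant is needed only to label highest weights. The same argument gives the stronger theorem of \cite{A3}; see Remark \ref{Rem:general}.

Several tools are borrowed. The currents $\hJ_x$ are those of de Boer and Tjin \cite{dBT}. Splitting off contractible pairs is a familiar device in BRST theory, and symmetrization is combined with the K\"unneth formula in \cite[Lemma 3.2]{KW}, where the proof is credited to E.~Frenkel. The localization used for Main Theorem \ref{Main2} is Arkhipov's twisting functor \cite{Ark}. That such functors relate the two reductions is known \cite{FG,Dh}; we prove the special case that we need.

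\smallskip

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:W} recalls the $\W$-algebra. The change of generators is carried out in Section \ref{sec:PBW}. The Main Theorems are proved in Section \ref{sec:red}.

\section{Preliminaries on affine Lie algebras and BRST complexes}\label{sec:prelim}

Our conventions are those of \cite{A1}. Brackets of odd elements are anticommutators.

\subsection{The affine Lie algebra}

Let $\sg=\sn_-\oplus\sh\oplus\sn_+$ have rank $l$, roots $\sroots=\sroots_+\sqcup\sroots_-$, simple roots $\sPi$, and normalized invariant form $(\,,\,)$. Put $\sbb_-=\sn_-\oplus\sh$. Let $\sg_j$ be the $j$-eigenspace of $\ad\srho\che$, and put $\height\alpha=\bra\alpha,\srho\che\ket$ for $\alpha\in\sroots$. Choose root vectors $J_\alpha$ with $(J_\alpha,J_{-\alpha})=1$. For $x\in\sg$, let $c_{x,\beta}^\gamma$ be the coefficient of $J_\gamma$ in $[x,J_\beta]$, and write $c_{\alpha,\beta}^\gamma$ when $x=J_\alpha$.

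A weight $\mu\in\sh^*$ is \emph{non-degenerate} if $\bra\mu,\alpha\che\ket\notin\Z$ for all $\alpha\in\sroots$. The center $\Center(\sg)$ of $U(\sg)$ acts on the Verma module $\bar M(\mu)$ by a character, denoted $\gamma_\mu$.

Let $\g=\sg[t,t^{-1}]\oplus\C K\oplus\C\mathbf D$, with Cartan subalgebra $\h$, positive roots $\Delta_+$, Weyl vector $\rho$, and basic imaginary root $\delta$. Put $x(n)=x\otimes t^n$. The extended affine Weyl group acts on $\h^*$, and $w\circ\lam=w(\lam+\rho)-\rho$. Fix $\kappa\ne0$, and let $U$ be the quotient of $U(\sg[t,t^{-1}]\oplus\C K)$ by the relation $K=\kappa-h\che$. A $U$-module is \emph{smooth} if each vector is killed by $\sg\otimes t^n$ for $n\gg0$.

\subsection{Positive energy modules}

Grade $U$ by \emph{energy}, giving $x(n)$ the energy $-n$. A \emph{positive energy module} is a graded $U$-module $V=\bigoplus_{j\geq0}V_j$. Morphisms preserve the grading. Each $V_j$ is a $\sg$-module. For any $\sg$-module $E$ define
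\[
\Ind E=(U/UU_{<0})\otimes_{U(\sg)}E,\qquad
\Coind E=\bigoplus_{j\ge0}\Hom_{U(\sg)}\bigl((U/U_{>0}U)_{-j},E\bigr).
\]
Both are positive energy modules with $E$ in energy $0$. As a $\sg$-module, each of their components is the tensor product of $E$ with a finite-dimensional module. For every positive energy module $V$, the action of $U$ gives morphisms
\begin{equation}\label{eq:can}
\Ind V_0\longrightarrow V\longrightarrow\Coind V_0,
\end{equation}
which are the identity in energy $0$.

\subsection{The BRST complexes}

Let $\Cl$ be the Clifford algebra with odd generators $\psi_\alpha(n)$, where $\alpha\in\sroots$ and $n\in\Z$, and relations $[\psi_\alpha(m),\psi_\beta(n)]=\delta_{\alpha+\beta,0}\delta_{m+n,0}$. Give $\psi_\alpha(n)$ the energy $-n$. Let $\F$ be the simple $\Cl$-module generated by a vector $\one$ with $\psi_\alpha(n)\one=0$ for $\alpha+n\delta\in\Delta_+$. For a smooth module $V$, the complex $C_\pm(V)$ is $V\otimes\F$ with the differential
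\[
d_\pm=\sum_{\alpha,n}J_{\pm\alpha}(-n)\psi_{\mp\alpha}(n)
-\frac12\sum_{\substack{\alpha,\beta,\gamma\\k+m+n=0}}c_{\pm\alpha,\pm\beta}^{\pm\gamma}\psi_{\mp\alpha}(k)\psi_{\mp\beta}(m)\psi_{\pm\gamma}(n)+\chi_\pm .
\]
Here $\alpha,\beta,\gamma$ run over $\sroots_+$, and
\[
\chi_+=\sum_{\alpha\in\sPi}\psi_{-\alpha}(1),\qquad \chi_-=\sum_{\alpha\in\sPi}\psi_\alpha(0).
\]
The space $V\otimes\one$ has degree $0$. For $\alpha\in\sroots_+$, the operators $\psi_{\mp\alpha}(n)$ and $\psi_{\pm\alpha}(n)$ have degrees $1$ and $-1$. The cohomology is $H^\bullet_\pm(V)$.

If $V$ has positive energy, then $d_-$ preserves the energy. The energy $0$ part of $C_-(V)$ is $\bar C(V_0)$, where $\bar C(E)=E\otimes\Lam(\sn_-)$ is the Chevalley--Eilenberg complex with cohomology
\[
\bar H^{-i}(E)=H_i(\sn_-,E\otimes\C_\chi).
\]
Here $\chi$ is the character of $\sn_-$ with $\chi(J_{-\alpha})=1$ for $\alpha\in\sPi$.

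\section{$\W$-algebras}\label{sec:W}

\subsection{The generating fields}

Let $V_\kappa(\g)$ be the vacuum module. The complex $C=C_+(V_\kappa(\g))$ is a vertex superalgebra, its differential $d$ is a derivation, and by definition $\W_\kappa(\sg)=H^0(C)$; see \cite[Chapter 15]{FB}. The algebra $C$ is strongly generated by
\[
J_x=x(-1)|0\ket,\qquad \psi_\alpha=\psi_\alpha(-1)|0\ket,\qquad\psi_{-\alpha}=\psi_{-\alpha}(0)|0\ket\qquad(x\in\sg,\ \alpha\in\sroots_+).
\]
We also write $J_\alpha$ for the generator attached to the root vector $J_\alpha$. The differential preserves the conformal weight $\Delta$, which is given by
\[
\Delta(J_x)=1-j\quad(x\in\sg_j),\qquad\Delta(\psi_\alpha)=1-\height\alpha,\qquad\Delta(\psi_{-\alpha})=\height\alpha .
\]
For homogeneous $v\in C$ write $Y(v,z)=\sum_nY_n(v)z^{-n-\Delta(v)}$. Thus $Y_n(J_x)=x(n-j)$ for $x\in\sg_j$, and $Y_n(\psi_\alpha)=\psi_\alpha(n-\height\alpha)$ for all $\alpha\in\sroots$.

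Put $f=\sum_{\alpha\in\sPi}J_{-\alpha}$. The map $\ad f:\sbb_-\to\sn_-$ is onto. Choose a basis $P_i\in\sg_{-d_i}$ $(1\le i\le l)$ of its kernel. For $\alpha\in\sroots_+$ choose $I_\alpha\in\sg_{1-\height\alpha}$ with $[f,I_\alpha]=J_{-\alpha}$. The $P_i$ and $I_\alpha$ form a basis of $\sbb_-$. Set
\[
\hJ_x=J_x+\sum_{\beta,\gamma\in\sroots_+}c_{x,\beta}^\gamma:\!\psi_\gamma\psi_{-\beta}\!:\qquad(x\in\sg).
\]
The following is the standard description of the $\W$-algebra, due to Feigin--Frenkel and de Boer--Tjin. See \cite[\S15.2]{FB}, or \cite[(2.6), \S4 and Theorem 4.1(a)]{KW}.

\begin{Th}\label{Th:gen}
Let $\alpha\in\sroots_+$ and $1\le i\le l$.
\begin{enumerate}
\item $d\psi_\alpha=\hJ_\alpha+(f,J_\alpha)|0\ket$.
\item $d\hJ_{I_\alpha}-\psi_{-\alpha}$ is a linear combination of vectors $:\!\psi_{-\beta}\hJ_x\!:$ and $\partial\psi_{-\beta}$, with $\beta\in\sroots_+$ and $x\in\sbb_-$.
\item There is a cocycle $W_i\in C$ of conformal weight $d_i+1$ such that $W_i-\hJ_{P_i}$ is a linear combination of normally ordered products of the $\hJ_x$, with $x\in\sg_{-j}$ and $0\le j<d_i$, and their derivatives.
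\end{enumerate}
\end{Th}

\subsection{The functors}\label{ss:functors}

For smooth $V$, the complex $C_+(V)$ is a $C$-module, so $\W_\kappa(\sg)$ acts on $H^\bullet_+(V)$. The action on $H_-^\bullet(V)$ involves a twist \cite{FKW}. Put $A=U\otimes\Cl$, graded by energy. Let $t_{-\srho\che}$ be the automorphism of $A$ given by
\[
x(n)\mapsto x(n+j)+\delta_{n,0}(\srho\che,x)K\quad(x\in\sg_j),\qquad\psi_\alpha(n)\mapsto\psi_\alpha(n+\height\alpha).
\]
Lift the longest element $w_0$ of the Weyl group to the inner automorphism of $\sg$ sending $J_\alpha$ to $J_{w_0\alpha}$ for $\alpha\in\sPi$. It acts on $U$, and on $\Cl$ through $\sn_+\oplus\sn_-$. Then $y=w_0t_{-\srho\che}$ carries $d_+$ to $d_-$. The mode $Y_n(v)$ acts on $C_-(V)$ as
\[
v[n]:=y(Y_n(v)).
\]
This operator has energy $-n$, and
\begin{equation}\label{eq:d}
[d_-,v[n]]=(dv)[n].
\end{equation}
Note that $J_x[n]=(w_0x)(n)$, up to an additive constant if $n=0$, and that $\psi_\alpha[n]$ is a nonzero multiple of $\psi_{w_0\alpha}(n)$.

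\subsection{Highest weights}\label{ss:hw}

Let $u\in\W_\kappa(\sg)$. The operator $u[0]$ gives an endomorphism of $H^0_-(\Ind E)_0=\bar H^0(E)$ which is natural in $E$. For $E=U(\sg)$ this is an endomorphism of the right $U(\sg)$-module $\C_{-\chi}\otimes_{U(\sn_-)}U(\sg)$. By Kostant's theorem \cite[\S2]{Ko}, the endomorphism algebra of that module is $\Center(\sg)$. So $u[0]$ acts on it as a unique element $\pi(u)\in\Center(\sg)$. By naturality and \eqref{eq:can},
\begin{equation}\label{eq:top}
u[0]\text{ acts as }\pi(u)\text{ on }H^0_-(V)_0=\bar H^0(V_0)
\end{equation}
for every positive energy module $V$.

For a character $\gamma$ of $\Center(\sg)$, the module $\LL(\gamma)$ is the simple $\Z_{\geq0}$-graded $\W_\kappa(\sg)$-module whose lowest component is a line on which each $Y_0(u)$ acts by $\gamma(\pi(u))$. By \cite{Z}, this property determines it up to isomorphism.

This is the labelling of \cite{A1}. There the central element attached to $u$ is defined as the one to which $u[0]$ is homotopic on $\bar C(E)$, so it equals $\pi(u)$. We do not need to know that $\pi$ identifies the Zhu algebra with $\Center(\sg)$.

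\section{A change of generators}\label{sec:PBW}

\subsection{The new generators}

Let $\B$ be the basis of the space of generators of $C$ shown in the first row below, where $\alpha\in\sroots_+$ and $1\le i\le l$. To each $x\in\B$ attach the vector $\tilde x\in C$ in the second row. It has the same conformal weight and degree as $x$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
x&\psi_\alpha&J_\alpha&J_{I_\alpha}&\psi_{-\alpha}&J_{P_i}\\\hline
\tilde x&\psi_\alpha&d\psi_\alpha&\hJ_{I_\alpha}&d\hJ_{I_\alpha}&W_i
\end{array}
\]
Define the \emph{order} of $x\in\B$ by
\[
\ord x=3\Delta(x)-1,\quad\text{except that }\ord J_\alpha=2\text{ for }\alpha\in\sroots_+.
\]
A \emph{word} is a product $x_1[n_1]\cdots x_r[n_r]\in A$ with $x_1,\dots,x_r\in\B$. Its order is $\sum_i\ord x_i$. We have
\begin{equation}\label{eq:ord}
\ord J_x=2+3\max(0,-j)\quad(x\in\sg_j),\qquad\ord\psi_\alpha+\ord\psi_{-\alpha}=1 .
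\end{equation}
Hence \emph{brackets lower the order}: the bracket of $x[m]$ and $x'[n]$ is a linear combination of words of length at most $1$ and of order less than $\ord x+\ord x'$.

The modes of $\partial v$ are multiples of the modes of $v$. The modes of a normally ordered product are given by
\[
(:\!uv\!:)[n]=\sum_{m\le-\Delta(u)}u[m]v[n-m]\pm\sum_{m>-\Delta(u)}v[n-m]u[m].
\]
By induction, every $v[n]$ is a possibly infinite sum of words, and for each $N$ all but finitely many of these words lie in $A_{>N}A_{<-N}$. So $v[n]$ acts on graded left $A$-modules with energy bounded below, and also on graded right $A$-modules with energy bounded above.

\begin{Lem}\label{Lem:triangular}
For $x\in\B$ and $n\in\Z$, the difference $\tilde x[n]-x[n]$ is a sum of words of order less than $\ord x$.
\end{Lem}

\begin{proof}
Say that $v\in C$ has order at most $p$ if its modes are sums of words of order at most $p$. These bounds are preserved by $\partial$ and add under normally ordered products. The vector $\hJ_x-J_x$ has order at most $3\Delta(J_x)-2<\ord J_x$, and $|0\ket$ has order $0<\ord J_\alpha$. With Theorem \ref{Th:gen}(1), this settles the first three columns of the table.

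Now consider a normally ordered monomial of conformal weight $\Delta$ in the $\hJ_x$ $(x\in\sbb_-)$ and $\psi_{-\beta}$ $(\beta\in\sroots_+)$, with $r\geq1$ factors and $s$ derivatives. Its order is at most $3(\Delta-s)-r$. This is less than $3\Delta-1$ unless $r=1$ and $s=0$. That case does not occur among the correction terms in Theorem \ref{Th:gen}(2), nor, by conformal weight, in Theorem \ref{Th:gen}(3). This settles the last two columns.
\end{proof}

\subsection{The Poincar\'e--Birkhoff--Witt theorem}

Let $S_\pm$ be the free supercommutative algebra on the symbols $\tilde x[n]$ with $x\in\B$ and $\pm n>0$. It is finite-dimensional in each energy. Give it the differential $d$ which is the derivation with $d(\tilde x[n])=(d\tilde x)[n]$.

By construction, the generators of $S_\pm$ are the cocycles $W_i[n]$ and a set of pairs $(a,da)$. The algebra generated by one such pair is a Koszul complex or the polynomial de Rham complex of a line, and its cohomology is $\C$. Therefore
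\begin{equation}\label{eq:HS}
H^\bullet(S_\pm)=R_\pm:=\C[\,W_i[n]\,;\ 1\le i\le l,\ \pm n>0\,],\quad\text{in degree }0.
\end{equation}

For a monomial $s=a_1\cdots a_r$ in the generators of $S_\pm$, let
\[
\sigma(s)=\frac1{r!}\sum_{\tau\in\mathfrak S_r}\pm\,a_{\tau(1)}\cdots a_{\tau(r)}
\]
be the symmetrized product of the corresponding operators, with Koszul signs. Extend $\sigma$ linearly. Since $d$ is linear on the generators, \eqref{eq:d} and the Leibniz rule give
\begin{equation}\label{eq:sigma}
[d_-,\sigma(s)]=\sigma(ds)\qquad(s\in S_\pm).
\end{equation}

Let $\bar A\subset A$ be the subalgebra generated by the $x[0]$, that is, by $\sg$ and the $\psi_\alpha(0)$. Put
\[
\M_-=A/AA_{<0},\qquad\M_+=A/A_{>0}A .
\]
These are an $(A,\bar A)$-bimodule and an $(\bar A,A)$-bimodule, respectively. Both have $\bar A$ as their energy $0$ part.

\begin{Pro}\label{Pro:PBW}
The following maps are bijective:
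\[
S_-\otimes\bar A\to\M_-,\quad s\otimes a\mapsto\sigma(s)a;\qquad\quad
\bar A\otimes S_+\to\M_+,\quad a\otimes s\mapsto a\sigma(s).
\]
\end{Pro}

\begin{proof}
Let $F_p\M_-$ be the span of the images of the words of order at most $p$. Brackets lower the order, so the ordinary PBW theorem shows that the ordered monomials of order at most $p$ in the $x[n]$, $n\le0$, form a basis of $F_p\M_-$. Thus $\gr\M_-$ is the free supercommutative algebra on these $x[n]$, and each of them acts on it by multiplication. By Lemma \ref{Lem:triangular}, $\tilde x[n]$ acts on $\gr\M_-$ in the same way as $x[n]$.

Filter $\bar A$ by order too, and give $\tilde x[n]\in S_-$ the order of $x$. Then the first map is filtered, and it is bijective on associated graded spaces.

The filtrations are exhaustive, and they are bounded below in each energy. Indeed, a monomial of energy $j$ has at most $j$ factors with $n<0$ and at most $|\sroots|$ odd factors with $n=0$. Its remaining factors have positive order by \eqref{eq:ord}. Hence the first map is bijective.

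For the second map, use the same argument with the $x[n]$, $n\geq0$, acting from the right.
\end{proof}

\section{Quantized reductions of simple modules}\label{sec:red}

\subsection{The images of induced and coinduced modules}

\begin{Th}\label{Th:ind}
For every $\sg$-module $E$ and all $i,j$, the following maps are bijective:
\begin{align*}
R_-\otimes\bar H^i(E)&\to H^i_-(\Ind E),& s\otimes c&\mapsto\sigma(s)c,\\
H^i_-(\Coind E)_j&\to\Hom_\C\bigl((R_+)_{-j},\bar H^i(E)\bigr),& c&\mapsto(s\mapsto\sigma(s)c).
\end{align*}
\end{Th}

\begin{proof}
The $\Cl$-module $\F$ is induced from its energy $0$ part $\Lam(\sn_-)$. It is also coinduced from it: the natural map to the coinduced module is injective because $\F$ is simple, and the two have the same finite dimension in each energy. So, with $N=\bar C(E)$,
\[
C_-(\Ind E)=\M_-\otimes_{\bar A}N,\qquad C_-(\Coind E)_j=\Hom_{\bar A}\bigl((\M_+)_{-j},N\bigr).
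\]
By Proposition \ref{Pro:PBW}, the maps
\begin{align*}
S_-\otimes N&\to C_-(\Ind E),& s\otimes c&\mapsto\sigma(s)c,\\
C_-(\Coind E)_j&\to\Hom_\C\bigl((S_+)_{-j},N\bigr),& c&\mapsto\bigl(s\mapsto(-1)^{|s||c|}\sigma(s)c\bigr)
\end{align*}
are bijective. By \eqref{eq:sigma} they are maps of complexes. Now apply the K\"unneth formula and \eqref{eq:HS}.
\end{proof}

\subsection{The vanishing of cohomology}

Let $\bar\Cat$ be the category of modules in the BGG category $\BGG$ of $\sg$ all of whose weights are non-degenerate. Let $\Cat$ be the category of positive energy modules $V$ with $V_j\in\bar\Cat$ for all $j$. Both are closed under subquotients. Since $\bar\Cat$ is stable under tensoring with finite-dimensional modules, $\Ind$ and $\Coind$ send $\bar\Cat$ to $\Cat$.

For non-degenerate $\mu$ the Verma module $\bar M(\mu)$ is simple, and modules in $\BGG$ have finite length \cite[Theorems 4.8 and 1.11]{H}. So every $E\in\bar\Cat$ has a finite filtration by Verma modules. As $\bar M(\mu)\otimes\C_\chi$ is free of rank one over $U(\sn_-)$, we get
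\begin{equation}\label{eq:finite}
\bar H^i(E)=0\quad(E\in\bar\Cat,\ i\ne0),\qquad\dim\bar H^0(\bar M(\mu))=1 .
\end{equation}

\begin{Th}\label{Th:vanishing}
If $V\in\Cat$, then $H^i_-(V)=0$ for $i\neq0$. Consequently $H^0_-$ is exact on $\Cat$.
\end{Th}

\begin{proof}
By Theorem \ref{Th:ind} and \eqref{eq:finite}, the assertion holds for $\Ind E$ and $\Coind E$ when $E\in\bar\Cat$. We prove by induction on $j$ that $H^i_-(V)_j=0$ for all $V\in\Cat$ and $i\ne0$. This is trivial for $j<0$. If $V_0=0$, it follows from the case $j-1$ by shifting the grading of $V$.

Let $\phi$ be a morphism in $\Cat$ which is bijective in energy $0$. By the last remark, the cohomology in energy $j$ of its kernel and of its cokernel lies in degree $0$. The long exact sequences then show that $H^i_-(\phi)_j$ is surjective for $i>0$ and injective for $i<0$. Apply this to the two maps in \eqref{eq:can}. For $i>0$, the space $H^i_-(V)_j$ is a quotient of $H^i_-(\Ind V_0)_j=0$. For $i<0$, it is a subspace of $H^i_-(\Coind V_0)_j=0$.
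\end{proof}

\subsection{Simple modules under the ``$-$'' reduction}

\begin{Th}\label{Th:minus}
Let $\lam\in\h^*$ have level $\kappa-h\che$, with $\bar\lam$ non-degenerate. Then $H^i_-(L(\lam))=0$ for $i\ne0$, and $H^0_-(L(\lam))\cong\LL(\gamma_{\bar\lam})$.
\end{Th}

\begin{proof}
Grade $L=L(\lam)$ by the eigenvalues of $\bra\lam,\mathbf D\ket-\mathbf D$. Its energy $0$ part is the simple module $E=\bar M(\bar\lam)$. Since $L$ is simple, the maps \eqref{eq:can} are a surjection and an injection. In particular $L\in\Cat$. Theorem \ref{Th:vanishing} gives the vanishing, and also
\[
H^0_-(\Ind E)\twoheadrightarrow H^0_-(L)\hookrightarrow H^0_-(\Coind E).
\]
In energy $0$ all three spaces are equal to $\bar H^0(E)$, which is a line $\C v$ by \eqref{eq:finite}.

By the first part of Theorem \ref{Th:ind}, $H^0_-(L)=\sigma(R_-)v$. Let $c\in H^0_-(L)$ be nonzero, and let $c_j$ be its nonzero component of highest energy. By the second part of Theorem \ref{Th:ind}, there is $s\in(R_+)_{-j}$ with $\sigma(s)c_j=v$. This operator kills the components of lower energy, so $\sigma(s)c=v$.

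The operators in $\sigma(R_\pm)$ are polynomials in modes of $\W_\kappa(\sg)$. Hence $H^0_-(L)$ is simple. By \eqref{eq:top}, its highest weight is $\gamma_{\bar\lam}$.
\end{proof}

\begin{Rem}\label{Rem:general}
Non-degeneracy was used only to obtain \eqref{eq:finite}. For an arbitrary $E$ in the category $\BGG$ of $\sg$, one still has $\bar H^i(E)=0$ for $i\ne0$. For $E$ simple, $\bar H^0(E)$ is one-dimensional if $E$ is a Verma module, and zero otherwise. For these finite-dimensional facts see \cite{Ko,Ba} and \cite[\S2]{A3}.

With them, the proofs above apply verbatim to $\bar\Cat=\BGG$. They show that for every $\lam$ the cohomology $H^\bullet_-(L(\lam))$ lies in degree $0$, and that it is $\LL(\gamma_{\bar\lam})$ if $\bar M(\bar\lam)$ is simple and zero otherwise. This is the irreducibility theorem of \cite{A3}, in the normalization of \cite{A1}.
\end{Rem}

\subsection{Simple modules under the ``$+$'' reduction}

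For a real root $\beta$, let $\fs=\bra e_\beta,h_\beta,f_\beta\ket$ be the corresponding copy of $\mathfrak{sl}_2$. Since $\ad f_\beta$ is locally nilpotent, we may localize modules over $\g$ or $\fs$ at the powers of $f_\beta$. If $f_\beta$ acts injectively on $V$, put
\[
T_\beta V=V[f_\beta^{-1}]/V .
\]
The formula $xf_\beta^{-1}=\sum_{i\geq0}f_\beta^{-i-1}(\ad f_\beta)^i(x)$ shows that localization preserves smoothness.

\begin{Lem}\label{Lem:shift}
Let $\beta=-\alpha+n\delta$ with $\alpha\in\sroots_+\setminus\sPi$ and $n\geq1$. Let $V$ be a smooth module on which $f_\beta=J_\alpha(-n)$ is injective. Then $H^i_+(T_\beta V)\cong H^{i+1}_+(V)$ as $\W_\kappa(\sg)$-modules.
\end{Lem}

\begin{proof}
By the long exact sequence, it suffices to show that $C_+(V[f_\beta^{-1}])$ is acyclic. By Theorem \ref{Th:gen}(1),
\[
[d_+,\psi_\alpha(-n)]=f_\beta+\nu,
\]
where $\nu$ acts only on $\F$. The operator $\nu^m$ raises the energy by $mn$ and the $\srho\che$-weight by $m\height\alpha$. A monomial in $N$ distinct fermions has energy growing at least quadratically in $N$, and $\srho\che$-weight growing at most linearly. So $\nu$ is locally nilpotent.

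Since $\nu$ commutes with the invertible operator $f_\beta$, the sum $f_\beta+\nu$ is invertible. It is also null-homotopic, so the complex is acyclic.
\end{proof}

\begin{Lem}\label{Lem:twist}
Let $\Sigma$ be a Weyl group translate of $\Delta_+$, and let $\beta$ be a simple root of $\Sigma$. Let $V$ be the simple $\g$-module with highest weight $\mu$ relative to $\Sigma$, and assume that $\bra\mu,\beta\che\ket\notin\Z$. Then $f_\beta$ is injective on $V$, and $T_\beta V$ is the simple module with highest weight $\mu+\beta$ relative to $s_\beta\Sigma$.
\end{Lem}

\begin{proof}
Consider the $\fs$-modules on which $e_\beta$ is locally nilpotent and $h_\beta$ is diagonalizable with no integral eigenvalue. On such a module $f_\beta$ is injective, since an eigenvector in its kernel would generate a finite-dimensional module. So $T_\beta$ is exact on these modules. It also commutes with tensoring by a finite-dimensional $\fs$-module $F$, because $f_\beta$ is invertible on $F\otimes M[f_\beta^{-1}]$ and locally nilpotent on $F\otimes T_\beta M$.

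Let $\fu_\pm$ be the sum of the root spaces of $\pm(\Sigma\setminus\{\beta\})$. Grade $\g$ so that $\beta$ has degree $0$ and the other simple roots of $\Sigma$ have degree $-1$. Grade $V$ accordingly, with $V_{(0)}=\C[f_\beta]v$ for the highest weight vector $v$. The components of $U(\fu_\pm)$ are finite-dimensional $\fs$-modules. Since $V$ is simple, the action gives maps of $\fs$-modules
\[
U(\fu_-)_{(j)}\otimes V_{(0)}\twoheadrightarrow V_{(j)}\hookrightarrow\Hom_\C\bigl(U(\fu_+)_{(-j)},V_{(0)}\bigr).
\]
All three modules are of the type considered above. Applying $T_\beta$, we find that the corresponding action maps of $T_\beta V$ are again surjective and injective. Hence $T_\beta V$ is generated by $T_\beta V_{(0)}$, and every nonzero submodule meets $T_\beta V_{(0)}$.

The $\fs$-module $T_\beta V_{(0)}$ has the basis $f_\beta^{-m}v$ $(m\geq1)$. It is simple, because
\[
e_\beta f_\beta^{-m}v=-m\bigl(\bra\mu,\beta\che\ket+m+1\bigr)f_\beta^{-m-1}v\neq0 .
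\]
So $T_\beta V$ is simple. Its vector $f_\beta^{-1}v$ has weight $\mu+\beta$ and is killed by $f_\beta$ and by $\fu_+$.
\end{proof}

\begin{Th}\label{Th:plus}
Let $\lam\in\h^*$ have level $\kappa-h\che$. Assume that $\bra\lam,\beta\che\ket\notin\Z$ for all $\beta=-\alpha+n\delta$ with $\alpha\in\sroots_+$ and $1\le n\le\height\alpha$. Then $H^i_+(L(\lam))=0$ for $i\neq0$, and $H^0_+(L(\lam))\cong\LL(\gamma_{\overline{t_{-\srho\che}\circ\lam}})$.
\end{Th}

\begin{proof}
The element $y$ of \S\ref{ss:functors} sends the root $\alpha+n\delta$ to $w_0\alpha+(n+\height\alpha)\delta$. So the positive roots that it makes negative are
\[
-\alpha+n\delta\qquad(\alpha\in\sroots_+,\ 1\le n<\height\alpha).
\]
In this list $\alpha$ is never simple. A reduced expression of $y$ orders these roots as $\beta_1,\dots,\beta_r$ in such a way that $\beta_m$ is a simple root of $s_{\beta_{m-1}}\cdots s_{\beta_1}\Delta_+$, and $s_{\beta_r}\cdots s_{\beta_1}\Delta_+=y^{-1}\Delta_+$.

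Our assumption is unchanged when an element of the root lattice is added to $\lam$. So we may apply Lemma \ref{Lem:twist} $r$ times. It shows that $T_{\beta_r}\cdots T_{\beta_1}L(\lam)$ is the pullback $y^*L(\mu)$, where
\[
\mu=y(\lam+\beta_1+\dots+\beta_r)\equiv y\circ\lam\pmod{\C\delta}.
\]
By Lemma \ref{Lem:shift}, $H^i_+(L(\lam))\cong H^{i-r}_+(y^*L(\mu))$.

As a $C$-module, $C_-(L(\mu))$ is $y^*L(\mu)\otimes y^*\F$. There is an isomorphism of $\Cl$-modules $y^*\F\to\F$ sending $\one$ to $\prod_m\psi_{\alpha_m}(-n_m)\one$, where $\beta_m=-\alpha_m+n_m\delta$. This vector has degree $-r$ in the ``$+$'' complex. Hence
\[
H^i_+(L(\lam))\cong H^{i-r}_+(y^*L(\mu))\cong H^i_-(L(\mu))
\]
as $\W_\kappa(\sg)$-modules.

Finally, $y$ maps the roots $-\alpha+(\height\alpha)\delta$, $\alpha\in\sroots_+$, onto $\sroots_+$. So the cases $n=\height\alpha$ of the assumption say that $\bar\mu$ is non-degenerate. Moreover $\bar\mu+\srho=w_0(\overline{t_{-\srho\che}\circ\lam}+\srho)$, so that $\gamma_{\bar\mu}=\gamma_{\overline{t_{-\srho\che}\circ\lam}}$. Theorem \ref{Th:minus} completes the proof.
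\end{proof}

\end{document}
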